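\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}

\newcommand{\one}{\mathbf{1}}

\title[A Short Proof of a Concavity Inequality]
{A Short Proof of the Concavity Inequality for $\sigma_k/\sigma_{k-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Tsai's concavity inequality for the Hessian quotient
operator $\sigma_k/\sigma_{k-1}$ on the positive cone. It uses only the
classical concavity of such quotients and two applications of the
Cauchy--Schwarz inequality. The constants are explicit, and one of the
positive terms in the original inequality turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Second derivative estimates for Hessian equations often require more than
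concavity of the operator: one needs a lower bound for its negative Hessian
in terms of the direction of the largest eigenvalue. For $\sigma_k$, bounds
of this kind appear in the work of Guan--Ren--Wang \cite{GRW}, Chu \cite{Chu}
and Zhang \cite{Zhang}. For $\sigma_n/\sigma_l$, one was found by Guan and
Sroka \cite{GS} and applied to interior estimates by Lu \cite{Lu}.

Lu and Tsai \cite{LuTsai} showed that such a bound implies an interior $C^2$
estimate for convex solutions of $\frac{\sigma_k}{\sigma_l}(D^2u)=f$ when
$k-l\in\{1,2\}$. Tsai \cite{Tsai} then supplied the bound for $l=k-1$. To
state it, let
\[
F=\frac{\sigma_k}{\sigma_{k-1}}(\lambda),\qquad 2\leq k\leq n-1,\qquad
F^{ii}=\frac{\partial F}{\partial\lambda_i},\qquad
F^{ii,jj}=\frac{\partial^2F}{\partial\lambda_i\partial\lambda_j}.
\]

\begin{lemm}[{Tsai \cite[Lemma~1.1]{Tsai}}]\label{main}
There are constants $\varepsilon=\varepsilon(n,k)>0$ and
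$M=M(\varepsilon,n,k,F)$ with the following property. If
$\lambda_1\geq\cdots\geq\lambda_n>0$ and $\lambda_1>M$, then every
$\xi\in\mathbb{R}^n$ satisfies
\begin{equation}\label{tsai}
\frac1F\Big(\sum_iF^{ii}\xi_i\Big)^2-\sum_{i,j}F^{ii,jj}\xi_i\xi_j
+2\sum_{i>1}\frac{F^{ii}\xi_i^2}{\lambda_1}
\geq(1+\varepsilon)\frac{F^{11}\xi_1^2}{\lambda_1}.
\end{equation}
\end{lemm}

We deduce this from a stronger statement, in which the sum over $i>1$ is
absent and the $\lambda_i$ need not be ordered.

\begin{prop}\label{strong}
Let $\theta=\frac{n-k+1}{n-k+2}$. If $\lambda\in(0,\infty)^n$ and
$\lambda_1>F$, then every $\xi\in\mathbb{R}^n$ satisfies
\begin{equation}\label{explicit}
\frac1F\Big(\sum_iF^{ii}\xi_i\Big)^2-\sum_{i,j}F^{ii,jj}\xi_i\xi_j
\geq\frac{\lambda_1-F}{\theta\lambda_1+F}\cdot\frac{F^{11}\xi_1^2}{\lambda_1}.
\end{equation}
\end{prop}

In particular, Lemma~\ref{main} holds with
\begin{equation}\label{constants}
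\text{any }\ 0<\varepsilon<\frac1{n-k+1}\qquad\text{and}\qquad
M=\frac{(2+\varepsilon)(n-k+2)}{1-(n-k+1)\varepsilon}\,F.
\end{equation}

\begin{rema}
Tsai's proof expands a Schur complement for large $\lambda_1$ and arrives at
a cubic polynomial, whose coefficients are shown to be positive by changing
the basis of symmetric polynomials. Two other approaches are known. Li and Wu
\cite{LiWu} argue by contradiction and compactness, with cases according to
the number of unbounded eigenvalues. Dong and Zhang \cite{DZ} add two
variables and invoke a concavity inequality for $\sigma_k$ from \cite{DXZ};
see also Wu \cite{Wu}. Both \cite{LiWu} and \cite{DZ} prove variants of
\eqref{tsai} with a large constant in front of the first term, and both use a
sum over $i>1$. They also treat $\sigma_k/\sigma_{k-2}$, and \cite{DZ} allows
semiconvex solutions. We do not consider these extensions.
\end{rema}

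The idea of the proof is as follows. The operator $F$ is a rational function
of $\lambda_1$ and of two concave quotients $a,b$ in the other $n-1$
variables. The derivative of $b$ in the direction $\one=(1,\ldots,1)$ is an
affine function of $b/a$. Hence the Hessian of $b$ paired with $\one$ is
known, and Cauchy--Schwarz turns the concavity of $b$ into a quantitative
bound. Once this bound is inserted in the second derivative of $F$, only a
quadratic form in three real variables remains.

Expressing a quotient through quotients in one variable fewer goes back to
Marcus--Lopes \cite{ML} and Huisken--Sinestrari \cite{HS}. The formula for
$\partial_\one b$ is standard, and an equivalent one occurs in
\cite[Section~4]{Tsai}. We also subtract a multiple of $\lambda$ from $\xi$,
a familiar device that is used in \cite{DZ}; here the multiple is chosen to
make $a$, rather than $F$, stationary.

Section~2 recalls the one result that we quote. Section~3 contains the
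inequality for $b$, Section~4 the reduction to three variables, and
Section~5 the conclusion.

\section{Preliminaries}

Let $\sigma_j$ be the $j$-th elementary symmetric polynomial, with
$\sigma_0=1$. We write $\partial_v$ for differentiation along a constant
vector $v$. In $N$ variables,
\begin{equation}\label{trace}
\partial_\one\sigma_j=(N-j+1)\sigma_{j-1}.
\end{equation}

\begin{lemm}[Marcus--Lopes \cite{ML}]\label{concave}
For $1\leq j\leq N$, the function $\sigma_j/\sigma_{j-1}$ is concave on
$(0,\infty)^N$.
\end{lemm}

A positive concave function on $[0,\infty)$ is nondecreasing. Therefore all
first partial derivatives of $\sigma_j/\sigma_{j-1}$ are nonnegative on
$(0,\infty)^N$.

From now on,
\[
m=n-k\geq1,\qquad t=\lambda_1,\qquad y=(\lambda_2,\ldots,\lambda_n),
\]
and
\[
a=\frac{\sigma_{k-1}(y)}{\sigma_{k-2}(y)},\qquad
b=\frac{\sigma_k(y)}{\sigma_{k-1}(y)}.
\]
The functions $a$ and $b$ are positive, concave and homogeneous of degree one
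on $(0,\infty)^{n-1}$. From
$\sigma_j(\lambda)=t\sigma_{j-1}(y)+\sigma_j(y)$ we get
\begin{equation}\label{F}
F=\frac{a(t+b)}{t+a}=a-\frac{a(a-b)}{t+a}.
\end{equation}

\section{An inequality for symmetric polynomial quotients}

The next lemma is the key step.

\begin{lemm}\label{key}
At each $y\in(0,\infty)^{n-1}$ we have $b<a$. Moreover, if
$v\in\mathbb{R}^{n-1}$ satisfies $\partial_va=0$ at $y$, then
\[
-\partial_v^2b\geq\frac{m+1}{m}\cdot\frac{(\partial_vb)^2}{a-b}
\qquad\text{at }y.
\]
\end{lemm}

\begin{proof}
By \eqref{trace} with $N=n-1$,
\begin{equation}\label{db}
\partial_\one b=m-(m+1)\frac ba.
\end{equation}
Since $\partial_\one b\geq0$, this gives $b<a$. Differentiate \eqref{db}
along $v$ and along $\one$. As $\partial_va=0$ and $\partial_\one a\geq0$, we
find
\[
-\partial_v\partial_\one b=(m+1)\frac{\partial_vb}{a},\qquad
-\partial_\one^2b\leq(m+1)\frac{\partial_\one b}{a}
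\leq m(m+1)\frac{a-b}{a^2},
\]
where the last step uses \eqref{db} again. The bilinear form $-D^2b$ is
positive semidefinite, so Cauchy--Schwarz yields
\[
(m+1)^2\frac{(\partial_vb)^2}{a^2}
\leq(-\partial_v^2b)(-\partial_\one^2b)
\leq(-\partial_v^2b)\,m(m+1)\frac{a-b}{a^2}.
\qedhere
\]
\end{proof}

\section{Reduction to a quadratic form}

Fix $\lambda\in(0,\infty)^n$ and $\xi\in\mathbb{R}^n$, and regard $a,b$ as
functions of $\lambda$ that do not depend on $\lambda_1$. By \eqref{F} and
Lemma~\ref{key},
\begin{equation}\label{g}
g:=a-F=\frac{a(a-b)}{t+a}>0,\qquad F^{11}=\frac{g}{t+a}.
\end{equation}

Put $\mu=\partial_\xi a/a$ and $\zeta=\xi-\mu\lambda$, and let primes denote
derivatives at $s=0$ along the line $\lambda+s\zeta$. Because $a$ and $F$ are
homogeneous of degree one, Euler's identity gives
\begin{equation}\label{euler}
a'=0,\qquad \partial_\xi F=F'+\mu F,\qquad \partial_\xi^2F=F''.
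\end{equation}
Define three numbers
\[
X=\frac{\zeta_1}{t+a},\qquad Y=\frac{F'}{g},\qquad Z=\frac{\partial_\xi F}{F}.
\]

Differentiating $(t+a)F=a(t+b)$ once and twice along the line, and using
$a'=0$, we obtain
\begin{align}
(t+a)F'&=g\zeta_1+ab',\label{first}\\
(t+a)F''&=-2\zeta_1F'+(t+b-F)a''+ab''.\label{second}
\end{align}
Note that $\frac{a}{t+a}=\frac{g}{a-b}$ by \eqref{g}. Thus \eqref{first} says
that $\frac{b'}{a-b}=Y-X$. In \eqref{second} we have $a''\leq0$ and
$t+b-F=\frac{t(t+b)}{t+a}>0$. Dropping the corresponding term and applying
Lemma~\ref{key} with $v=(\zeta_2,\ldots,\zeta_n)$ gives
\[
-F''\geq g\Big(2XY-\frac{b''}{a-b}\Big)
\geq g\Big(2XY+\frac{m+1}{m}(Y-X)^2\Big).
\]

Now set
\[
\delta=\frac at,\qquad \rho=\frac gF=\frac{a-b}{t+b},
\qquad\text{so that}\quad 0<\rho<\delta.
\]
The left-hand side of \eqref{explicit} equals $L:=FZ^2-F''$. We have shown
that
\begin{equation}\label{S}
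L\geq gS,\qquad\text{where}\quad
S=X^2+Y^2+\frac{(X-Y)^2}{m}+\frac{Z^2}{\rho}.
\end{equation}
Also, $\mu=Z-\rho Y$ by \eqref{euler}, and hence
\begin{equation}\label{xi}
\frac{\xi_1}{t}=\frac{\zeta_1}{t}+\mu=(1+\delta)X-\rho Y+Z.
\end{equation}

\section{Proof of the main estimate}

\begin{proof}[Proof of Proposition~\ref{strong}]
The form $S$ in $(X,Y,Z)$ is positive definite. With
$\theta=\frac{m+1}{m+2}$, its matrix and the inverse matrix are
\[
\begin{pmatrix}
1+\frac1m&-\frac1m&0\\[2pt]
-\frac1m&1+\frac1m&0\\[2pt]
0&0&\frac1\rho
\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}
\theta&1-\theta&0\\[2pt]
1-\theta&\theta&0\\[2pt]
0&0&\rho
\end{pmatrix}.
\]
Apply Cauchy--Schwarz for $S$ to the linear form \eqref{xi}. Since
$0<\theta<1$ and $0<\rho<\delta$,
\begin{align*}
\frac{\xi_1^2}{t^2}
&\leq\big[\theta(1+\delta)^2-2(1-\theta)(1+\delta)\rho+\theta\rho^2+\rho\big]S\\
&\leq(1+\delta)\big[\theta(1+\delta)+\delta\big]S.
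\end{align*}
By \eqref{g}, $tF^{11}=g/(1+\delta)$. Together with \eqref{S}, this gives
\[
\frac{F^{11}\xi_1^2}{t}\leq\big[\theta(1+\delta)+\delta\big]L.
\]
Finally, \eqref{F} shows that $F(t+a)\geq at$. Since $t>F$, this means
$\delta\leq F/(t-F)$, and so
\[
\theta(1+\delta)+\delta\leq\frac{\theta t+F}{t-F}.
\]
As $L\geq0$, inequality \eqref{explicit} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main}]
Take $\varepsilon$ and $M$ as in \eqref{constants}. Then $M>F$, and
$\lambda_1>M$ is equivalent to
\[
\lambda_1-F>(1+\varepsilon)(\theta\lambda_1+F).
\]
Since every $F^{ii}$ is nonnegative, \eqref{explicit} implies \eqref{tsai}.
\end{proof}

\end{document}
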